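\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Potential theory of one-dimensional unimodal L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We obtain two-sided estimates of the Green function and the Poisson kernel of
intervals for {\it every} symmetric unimodal L\'evy process on the line which is
not compound Poisson. No scaling condition is assumed, and the constants are
absolute. As an application we give a necessary and sufficient condition, in
terms of the L\'evy triplet, for the scale invariant Harnack inequality and for
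the boundary Harnack principle.
\end{abstract}

\section{Introduction}

Let $X=(X_t,\,t\ge0)$ be a L\'evy process in $\R$ with the characteristic exponent
\begin{equation}\label{Psi}
\Psi(\xi)=\sigma^2\xi^2+\int_\R(1-\cos\xi z)\,\nu(z)\,dz,
\end{equation}
where $\sigma\ge0$ and $\nu$ is even and non-increasing on $(0,\infty)$. Such a
process is called {\em unimodal}. The class contains all subordinate Brownian
motions, and also processes with truncated or very irregular jump densities. The
behaviour of $X$ near an endpoint of an interval is governed by the renewal
function $V$ of its ladder-height process. One may therefore hope to describe the
potential theory of intervals by means of $V$ and $V'$.

Grzywny and Ryznar \cite{GR1} did this for the geometric stable processes,
$\Psi(\xi)=\log(1+|\xi|^\alpha)$. They found sharp estimates of the Green
functions and Poisson kernels of all intervals, with constants depending on
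$\alpha$, and proved Harnack inequalities. Other processes have been treated under
scaling conditions, mostly in $\R^d$. For exponents with power-type scaling see
\cite{KSV,BGR2,GR2}. Kim and Mimica \cite{KM1,KM2} proved the Harnack inequality,
and Green function estimates in bounded $C^{1,1}$ sets, for subordinate Brownian
motions under scaling assumptions on the derivative of the Laplace exponent. Their
class includes geometric stable processes. The closest general results are due to
Grzywny and Kwa\'snicki \cite{GK}. They bound the Green function of a ball for all
isotropic unimodal processes, but their two bounds agree only away from the
boundary, for $\sigma=0$ and under a scaling condition on $\nu$. Under the same
conditions they obtain sharp estimates for half-spaces in dimensions $d\ge3$.

The usual route to boundary estimates goes through the scale invariant Harnack
inequality, which holds for many unimodal processes \cite{G,GK}, but not for all
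\cite{GK,MM}. A second obstacle is the function $V'$. It need not be monotone, and
Bogdan, Grzywny and Ryznar \cite{BGR1} had to assume a Harnack-type condition
({\bf H}) on it. This raises the question of what remains true when nothing beyond
unimodality is assumed.

Our main result, Theorem \ref{Green}, is that for every unimodal process which is
not compound Poisson and every open interval or half-line $D$,
$$G_D(x,y)\approx V(\delta_x\wedge r)\,V(\delta_y\wedge r)\,\frac{V'(r)}{V(r)}
+\int_r^{r\vee(\delta_x\wedge\delta_y)}V'(s)^2\,ds.$$
Here $r=|x-y|$, and $\delta_x$ is the distance from $x$ to $D^c$. The constants
depend neither on $D$ nor on the process, and the estimate is valid even when the
Harnack inequality fails. Theorem \ref{Poisson} is its counterpart for the Poisson
kernel. On the way we show that $V'$ is always continuous, and decreasing up to an
absolute constant. Hence ({\bf H}) holds for all isotropic unimodal processes in
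$\R^d$ with unbounded exponent, which proves the unimodal case of a conjecture
from \cite{BGR1} on exit times from balls (Corollary \ref{ball}).

In general $V'$ is known only through its Laplace transform. In Theorem
\ref{doubling} we determine exactly when it is doubling, and in that case we
estimate it in terms of $\sigma$ and $\nu$. Finally, Theorem \ref{Harnack}
characterizes the scale invariant Harnack inequality. Malmquist and Murugan
\cite{MM} asked for such a characterization for subordinate Brownian motions, and
partial criteria in $\R^d$ are given in \cite{MM,M}. We answer the question for
$d=1$. Apart from Corollary \ref{ball}, all our results are one-dimensional.

\section{Preliminaries}

We write $f\lesssim g$ if $f\le cg$ with an {\em absolute} constant $c$, and
$f\approx g$ if $f\lesssim g\lesssim f$. The constants $c,c_1,\dots$ are positive
and absolute. A subscript, as in $\lesssim_A$, shows the parameter on which a
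constant may depend. All functions are Borel.

We assume that $X$ is given by \eqref{Psi} and is not compound Poisson, that is,
$\sigma>0$ or $\int\nu=\infty$. Then $0$ is regular for both open half-lines, and
$X_t$ has an even density $p_t$, non-increasing on $(0,\infty)$ \cite{W}. For
$r>0$ put
$$K(r)=\frac1{r^2}\Big(\sigma^2+\int_{|z|<r}z^2\nu(z)dz\Big),\qquad
L(r)=\int_{|z|\ge r}\nu(z)dz,\qquad h=K+L,$$
$$\theta(r)=\frac{K(r)}{h(r)},\qquad j(r)=\frac{r\nu(r)}{h(r)}.$$
The functions $K$ and $h$ are continuous and positive, and $h(\infty)=0$.
Moreover, $r^2K(r)$ and $r^2h(r)$ are non-decreasing, $K(r)/r$ and $h(r)$ are
non-increasing, and $K(r)\ge\frac23r\nu(r)$. Consequently,
$$j(r)\lesssim\theta(r)\le1,\qquad\text{and}\qquad
\theta(s)\approx\theta(r)\quad\text{for } r\le s\le2r.$$

For an open interval $D\neq\R$ let $\tau_D=\inf\{t\ge0:X_t\notin D\}$. The
{\it Green function} $G_D$ is the time integral of the transition density of $X$
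killed at $\tau_D$. We use its standard properties \cite[Chapter VI]{BG}. It is
symmetric, vanishes off $D\times D$, and $G_{D_n}\uparrow G_D$ if
$D_n\uparrow D$. For an interval $B\subset D$,
\begin{equation}\label{Hunt}
G_D(x,y)=G_B(x,y)+E^yG_D(x,X_{\tau_B}).
\end{equation}
Outside $\overline D$ the law of $X_{\tau_D}$ has a density, the {\it Poisson
kernel}, given by the Ikeda--Watanabe formula \cite{IW},
\begin{equation}\label{IW}
P_D(x,z)=\int_DG_D(x,w)\nu(w-z)\,dw.
\end{equation}
Since $\nu$ has countably many discontinuities, this density is continuous in $z$
by dominated convergence. For $D=(0,R)$, $0<R\le\infty$, we write $\tau_R$, $G_R$
and $P_R$.

A function $f:\R\to[0,\infty]$ is {\em regular harmonic} in a bounded interval $B$
if $f(x)=E^xf(X_{\tau_B})$ for $x\in B$. This property passes to subintervals. We
call $f$ {\em harmonic} in an open set if it is regular harmonic in every bounded
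interval whose closure lies in that set. By \eqref{Hunt}, $G_D(x,\cdot)$ is
harmonic in $D\setminus\{x\}$.

The renewal function $V$ of the ladder-height process is determined by
$$\int_0^\infty e^{-\xi x}\,dV(x)=\exp\Big(-\frac1\pi\int_0^\infty
\frac{\log\Psi(\xi\zeta)}{1+\zeta^2}\,d\zeta\Big),\qquad\xi>0.$$
It is subadditive, $V(0)=0$ and $V(\infty)=\infty$. By Silverstein's theorem
(\cite[Theorem 2]{S}, see also \cite[Section 2]{BGR1}), $V$ is absolutely
continuous and has a density $V'$ which, extended by zero, is positive and
harmonic in $(0,\infty)$. We always use this version. By
\cite[Proposition 2.4]{BGR1} and subadditivity,
$$V(r)^2\approx\frac1{h(r)},\qquad\text{and}\qquad
\frac{V(s)}s\le2\,\frac{V(r)}r\quad\text{for } s\ge r.$$
These facts are used without comment. For $0<x<R<\infty$ we have
\cite[Propositions 3.5 and 3.7]{GR1}
\begin{equation}\label{exit}
E^x\tau_R\approx V(x\wedge(R-x))V(R),\qquad
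P^x(X_{\tau_R}\ge R)\approx\frac{V(x)}{V(R)}.
\end{equation}
Finally, by \cite[Theorem VI.20]{Bertoin}, for $\varphi\ge0$,
\begin{equation}\label{Spitzer}
\int_0^\infty G_\infty(x,w)\varphi(w)\,dw
=\int_0^x\!\!\int_0^\infty\varphi(x-s+t)V'(t)V'(s)\,dt\,ds.
\end{equation}
In particular,
\begin{equation}\label{mass}
\int_0^RG_\infty(x,w)\,dw\le V(x)V(R),\qquad x,R>0.
\end{equation}

\section{Properties of the exit distribution from an interval}

We begin with a reflection principle. It is known in several forms, such as the
difference process of Kulczycki and Ryznar \cite{KR} and the ``preferred side''
lemmas of \cite{MM}. We prove the version that we need.

\begin{lem}\label{reflection}
Let $B$ be a bounded interval with centre $m$, let $y\in B$, $y<m$, and put
$y'=2m-y$. If $g\ge0$ vanishes on $[m,\infty)$, then
$$E^{y'}\int_0^{\tau_B}g(X_t)dt\le E^y\int_0^{\tau_B}g(X_t)dt,\qquad
E^{y'}g(X_{\tau_B})\le E^yg(X_{\tau_B}).$$
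\end{lem}
\begin{proof}
We may take $m=0$. Let $\mathcal C$ consist of the bounded functions $\varphi$
with $\varphi(-w)\ge\varphi(w)$ for $w>0$. For $\varphi\in\mathcal C$ and $x>0$,
$$E^{-x}\varphi(X_s)-E^x\varphi(X_s)=\int_0^\infty
\big(p_s(w-x)-p_s(w+x)\big)\big(\varphi(-w)-\varphi(w)\big)dw\ge0.$$
Hence the map $\varphi\mapsto\ind_B\,(p_s*\varphi)+\ind_{B^c}\varphi$ preserves
$\mathcal C$. Iterating it $2^n$ times with $s=2^{-n}t$, we see that
$x\mapsto E^x\varphi(X_{t\wedge T_n})$ is in $\mathcal C$, where $T_n$ is the first
multiple of $s$ at which $X\notin B$. By regularity of half-lines, $\tau_B$ is
a.s.\ the exit time from $\overline B$. Thus $T_n\downarrow\tau_B$ by
right-continuity of paths. For bounded continuous $g$ as in the statement we get
$$E^{y'}g(X_{t\wedge\tau_B})\le E^yg(X_{t\wedge\tau_B}),\qquad 0<t\le\infty,$$
where the case $t=\infty$ follows by passing to the limit. This is an inequality
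between measures on $(-\infty,0)$, so it extends to Borel $g$. For $t=\infty$ it is
the second claim. To get the first, apply it to $g\ind_B$ and integrate in $t$.
\end{proof}

To handle Green functions and exit distributions together, for bounded $g\ge0$ and
$R<\infty$ we put
$$M_Rg(x)=E^x\Big[\int_0^{\tau_R}g(X_t)dt+g(X_{\tau_R})\Big].$$
This function is bounded and equals $g$ outside $(0,R)$. By the strong Markov
property, for an interval $B\subset(0,R)$,
\begin{equation}\label{Markov}
M_Rg(x)=E^x\Big[\int_0^{\tau_B}g(X_t)dt+M_Rg(X_{\tau_B})\Big].
\end{equation}
In particular, if $0<b\le R$ and $g$ vanishes on $[b,\infty)$, then
\begin{equation}\label{Markov2}
M_Rg(x)=M_bg(x)+E^x\big[M_Rg(X_{\tau_b});\,X_{\tau_b}\ge b\big].
\end{equation}

\begin{lem}\label{monotone}
Let $0<y<R$, $w\ge y$, and $f=M_Rg$, where $g$ vanishes on $[y,\infty)$.

A) If $y+w\ge R$, then $f(w)\le f(y)$.

B) In all cases $f(w)\lesssim\dfrac{V(R)}{V(y)}f(y)$.
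\end{lem}
\begin{proof}
As $f=0$ on $[R,\infty)$, we may assume $y<w<R$. Part A follows from
\eqref{Markov} and Lemma \ref{reflection} for $B=(y+w-R,R)$, whose centre is
$(y+w)/2$.

Let $S=\sup_{[y,\infty)}f$, and suppose that $b=y+w<R$. By Lemma \ref{reflection}
and \eqref{Markov2}, $M_bg(w)\le M_bg(y)\le f(y)$. By \eqref{exit},
$P^w(X_{\tau_b}\le0)\ge p$, where $p=cV(y)/V(R)$ and $c\le1$. Hence
\eqref{Markov2} gives $f(w)\le f(y)+(1-p)S$. By part A this bound holds for all
$w\ge y$, so $S\le f(y)/p$.
\end{proof}

Next we estimate the probability of leaving an interval with a small overshoot,
$$\pi(\ell,\rho)=P^0\big(|X_{\tau_{(-\ell,\ell)}}|\le\ell+\rho\big).$$
The arguments are standard. For the last one compare \cite[Lemma 2.1]{GK}.

\begin{lem}\label{overshoot}
For $\ell,\rho>0$,
$$1-\pi(\ell,\rho)\lesssim\frac{V(\ell)^2}{V(\rho)^2},\qquad
\pi(\ell,\rho)\ge\exp\Big(-\frac{(1+\ell/\rho)^2}{\theta(\rho)}\Big),\qquad
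\pi(\ell,3\ell)\lesssim\theta(\ell).$$
\end{lem}
\begin{proof}
Let $\tau=\tau_{(-\ell,\ell)}$, and let $T$ be the time of the first jump of size
greater than $\rho$. Then $\pi(\ell,\rho)\ge P^0(\tau<T)$. The mean number of such
jumps in $(0,\tau]$ is $L(\rho)E^0\tau$, which gives the first bound.

Let $Y$ be $X$ with these jumps removed, and let $\tau'$ be its exit time from
$(-\ell,\ell)$. Then $Y$ is a martingale independent of $T$, with
$E^0Y_1^2\ge\rho^2K(\rho)$ and $|Y_{t\wedge\tau'}|\le\ell+\rho$. Optional stopping
gives $\rho^2K(\rho)E^0\tau'\le(\ell+\rho)^2$. The second bound follows from
$$P^0(\tau<T)=E^0e^{-L(\rho)\tau'}\ge e^{-L(\rho)E^0\tau'}.$$

Fix a smooth $\varphi:\R\to[0,1]$, supported in $[-5,5]$, with $\varphi(0)=0$ and
$\varphi(x)=1$ for $1\le|x|\le4$. By Taylor's formula, the generator of $X$ applied
to $\varphi(\cdot/\ell)$ is at most $cK(\ell)+10\ell\nu(\ell)\lesssim K(\ell)$.
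Dynkin's formula gives $\pi(\ell,3\ell)\lesssim K(\ell)E^0\tau\approx\theta(\ell)$.
\end{proof}

\begin{prop}\label{weakH}
If $f\ge0$ is regular harmonic in $(-4\rho,4\rho)$, then for distinct
$x,y\in[-\rho,\rho]$,
$$\pi(|x-y|,\rho)\,f(x)\lesssim f(y).$$
\end{prop}
\begin{proof}
By monotone convergence we may assume that $f$ is bounded. Splitting its exterior
values and using symmetry, we may also assume that $f=0$ on $[4\rho,\infty)$.
After a translation, Lemma \ref{monotone}B gives $f(w)\lesssim f(u)$ for
$-2\rho\le u\le w$. This settles the case $x>y$. Let $x<y$. The process started at
$y$ exits $(x,2y-x)$ into $[x-\rho,x]$ with probability $\frac12\pi(y-x,\rho)$, and
on this set $f\gtrsim f(x)$. The mean value property at $y$ ends the proof.
\end{proof}

Together with Lemma \ref{overshoot} this gives a substitute for the Harnack
inequality, in which distances are measured by $V$. Define $\ell(r)$ by
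$V(\ell(r))=aV(r)$, where $a>0$ is a small absolute constant. Since
$V(3\ell(r))\le12aV(r/4)$, we can fix $a$ so that $3\ell(r)<r/4$ and
$\pi(s,r/4)\ge1/2$ for $s\le3\ell(r)$. Then every $f\ge0$ which is regular
harmonic in $(y-r,y+r)$ satisfies
\begin{equation}\label{localH}
f(w)\approx f(y),\qquad|w-y|\le3\ell(r).
\end{equation}

\begin{lem}\label{continuity}
If $f\ge0$ is harmonic and a.e.\ finite in an open interval, then it is finite and
continuous there. In particular, $V'$ is continuous on $(0,\infty)$, and
$G_D(x,\cdot)$ is finite and continuous on $D\setminus\{x\}$.
\end{lem}
\begin{proof}
Let $f$ be regular harmonic in $B=(-4\rho,4\rho)$, and let $I=[-\rho,\rho]$. By
Proposition \ref{weakH} and Lemma \ref{overshoot},
$\sup_If\lesssim e^{9/\theta(\rho)}\inf_If<\infty$. Put
$f_n(x)=E^x(f\wedge n)(X_{\tau_B})$. The same inequality for $f-f_n$ shows that
$f_n\to f$ uniformly on $I$. By the Markov property,
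$|f_n-p_t*f_n|\le nP^0(\tau_{(-\rho,\rho)}\le t)$ on $I$. The right side tends to
$0$ as $t\to0$, and $p_t*f_n$ is continuous. Hence $f_n$ and $f$ are continuous
on $I$.
\end{proof}

We can now describe the effect of moving an endpoint of the interval.

\begin{prop}\label{endpoint}
Let $0<y<R\le2y$, and let $g\ge0$ be bounded.

A) If $g=0$ on $[y,\infty)$, then
$M_Rg(y)\gtrsim\dfrac{V(R-y)}{V(y)}M_{2y}g(y)$.

B) If $0<r\le y$ and $g=0$ on $(y-r,\infty)$, then
$M_Rg(y)\lesssim\dfrac{V(R-y)}{V(r)}M_{2y}g(y)$.
\end{prop}
\begin{proof}
Let $f=M_{2y}g$. By Lemma \ref{monotone}A, $f\le f(y)$ on $[y,\infty)$. Hence
\eqref{Markov2} yields $M_Rg(y)\ge f(y)P^y(X_{\tau_R}\le0)$, and part A follows
from \eqref{exit}.

For part B let $\ell=\ell(r)$. Since $M_Rg\le f$ and $V(\ell)\approx V(r)$, we may
assume that $R-y<\ell$. The function $f$ is regular harmonic in $(y-r,y+r)$, so
$f\approx f(y)$ on $[y-3\ell,y]$ by \eqref{localH}. Put
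$$J=\int_{-\infty}^{y-3\ell}\nu(y-\ell-z)f(z)\,dz.$$
Formula \eqref{IW} for the interval $(y-3\ell,y-\ell)$ gives
$V(\ell)^2J\lesssim f(y-2\ell)\approx f(y)$. Now take $B=(y-\ell,R)$. By
\eqref{Markov}, \eqref{IW} and \eqref{exit},
\begin{align*}
M_Rg(y)&\le E^y[f(X_{\tau_B});\,X_{\tau_B}\le y-\ell]
\lesssim f(y)P^y(X_{\tau_B}\le y-\ell)+J\,E^y\tau_B\\
&\lesssim f(y)\frac{V(R-y)}{V(\ell)}+J\,V(R-y)V(\ell)
\lesssim f(y)\frac{V(R-y)}{V(r)}.\qedhere
\end{align*}
\end{proof}

\begin{rem}\label{kernels}
Let $g$ approximate the unit mass at a point $x\in(0,y)$. By Lemma
\ref{continuity}, Lemma \ref{monotone} and Proposition \ref{endpoint} remain true
with $M_Rg$ and $M_{2y}g$ replaced by $G_R(x,\cdot)$ and $G_{2y}(x,\cdot)$. In
Proposition \ref{endpoint}B we require $x<y-r$.
\end{rem}

\section{Green function of the half-line}

By \eqref{Spitzer} and Lemma \ref{continuity}, for all $0<x<y$,
\begin{equation}\label{formula}
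G_\infty(x,y)=\int_0^xV'(s)V'(y-x+s)\,ds,\qquad
\lim_{x\to0^+}\frac{G_\infty(x,y)}{V(x)}=V'(y).
\end{equation}
The key step is to compare $G_\infty(x,y)$ with $G_{2y}(x,y)$. We start with two
rough bounds.

\begin{lem}\label{rough}
We have
\begin{align}
G_\infty(x,y)&\lesssim\frac{V(x)V(y)}y,&&0<2x\le y,\label{up}\\
G_{2y}(x,y)&\gtrsim\frac{V(x)V(y)}y\Big(e^{-c/\theta(y)}+j(3y)\Big),&&0<x<y.
\label{low}
\end{align}
\end{lem}
\begin{proof}
Let $w\ge y\ge2x$. By Lemma \ref{monotone}B, $G_{2w}(x,w)\lesssim G_{2w}(x,u)$ for
$w/2<u<w$. Averaging in $u$ and using \eqref{mass}, we get
$$G_{2w}(x,w)\lesssim\frac{V(x)V(w)}w\lesssim\frac{V(x)V(y)}y.$$
For $y<R<\infty$ the number $S=\sup_{w\ge y}G_R(x,w)$ is finite by Lemma
\ref{monotone}. Moreover $G_R(x,w)\le G_{2w}(x,w)+S/2$. This is trivial if
$R\le2w$. Otherwise it follows from \eqref{Hunt}, because
$P^w(X_{\tau_{2w}}\ge2w)=1/2$. Thus $S\lesssim V(x)V(y)/y$, and we get \eqref{up}
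by letting $R\to\infty$.

Now let $0<x<y$ and $s=2y-x\in(y,2y)$. By reflection about $y$ and Proposition
\ref{endpoint}A,
$$G_{2y}(x,y)=G_{2y}(y,s)\gtrsim\frac{V(x)}{V(y)}G_{2s}(y,s).$$
By Lemma \ref{monotone}A and symmetry, $G_{2s}(s,w)$ is a non-increasing function
of $|w-s|$. Since $s-y<s/2$,
$$G_{2s}(s,y)\ge\frac1s\int_{|w-s|>s/2}G_{2s}(s,w)\,dw
\ge\frac1s\,\pi\Big(\frac{5s}8,\frac s4\Big)E^0\tau_{(-s/8,s/8)}.$$
The last step is the strong Markov property at the first time when
$|X_t-s|\ge5s/8$. By Lemma \ref{overshoot}, $\pi(5s/8,s/4)\ge e^{-c/\theta(y)}$. By
\eqref{IW}, also $\pi(5s/8,s/4)\gtrsim V(s)^2s\,\nu(3s/2)\gtrsim j(3y)$. Together
with \eqref{exit} this proves \eqref{low}.
\end{proof}

\begin{prop}\label{key}
If $0<x<y\le w$, then $G_\infty(x,w)\lesssim G_{2y}(x,y)$.
\end{prop}
\begin{proof}
Write $f=G_\infty(x,\cdot)$ and $\gamma=G_{2y}(x,y)$, so that
$\gamma\le f(y)<\infty$. Choose $\rho>3y$ with $h(\rho)=h(3y)/2$. Then
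$V(\rho)\approx V(y)$, although $\rho/y$ may be arbitrarily large.

{\em Step 1: $f\lesssim\gamma$ on $[\rho,\infty)$.}

By \eqref{up} it suffices to show that $\gamma\gtrsim V(x)V(y)/\rho$. If
$\theta(3y)\ge1/4$, this is immediate from \eqref{low}. Otherwise
$$\tfrac12h(3y)=h(3y)-h(\rho)\le K(3y)+L(3y)-L(\rho)\le\tfrac14h(3y)+2\rho\,\nu(3y).$$
Hence $j(3y)\gtrsim y/\rho$, and \eqref{low} applies again.

{\em Step 2: $f\lesssim f(y)$ on $[y,\infty)$.}

By Step 1 we need only consider $y\le w<\rho$. Then \eqref{Hunt}, Lemma
\ref{monotone}B and Step 1 give
$$f(w)=G_\rho(x,w)+E^wf(X_{\tau_\rho})\lesssim G_\rho(x,y)+\gamma\lesssim f(y).$$

{\em Step 3: $f(y)\lesssim\gamma$.}

With $Z=X_{\tau_{2y}}$ we have
\begin{equation}\label{split}
f(y)=\gamma+E^y[f(Z);\,Z\ge2y].
\end{equation}
By Step 1, $E^y[f(Z);\,Z\ge\rho]\lesssim\gamma$. By \eqref{IW}, \eqref{mass} and
\eqref{low},
$$E^y[f(Z);\,5y<Z<\rho]\le\nu(3y)\,E^y\tau_{2y}\,V(x)V(\rho)
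\approx j(3y)\frac{V(x)V(y)}y\lesssim\gamma.$$
By Step 2 and Lemma \ref{overshoot},
$$E^y[f(Z);\,2y\le Z\le5y]\lesssim\pi(y,3y)f(y)\lesssim\theta(y)f(y).$$
Thus $f(y)\le c_1\gamma+c_1\theta(y)f(y)$, which is enough if
$\theta(y)\le1/(2c_1)$. In the opposite case \eqref{up} and \eqref{low} show that
$f\lesssim V(x)V(y)/y\lesssim\gamma$ on $[2y,\infty)$, and we use \eqref{split}
directly.

Steps 2 and 3 together prove the proposition.
\end{proof}

\begin{thm}\label{half}
We have
\begin{equation}\label{decr}
V'(s)\lesssim V'(r),\qquad0<r\le s.
\end{equation}
Moreover, for $0<x<y$ and $r=y-x$,
$$G_\infty(x,y)\approx V(x\wedge r)V'(r)+\int_r^{r\vee x}V'(s)^2\,ds.$$
\end{thm}
\begin{proof}
By Proposition \ref{key}, $G_\infty(x,s)\lesssim G_\infty(x,r)$ for $x<r\le s$.
Dividing by $V(x)$ and letting $x\to0$, we get \eqref{decr}.

For the upper bound on $G_\infty$ we use \eqref{formula}, with
$V'(r+s)\lesssim V'(r)$ for $s\le r$ and $V'(r+s)\lesssim V'(s)$ for $s>r$. For the
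lower bound note that $V'$ is regular harmonic in $(r/2,3r/2)$. By \eqref{localH},
$V'(r+s)\approx V'(r)$ for $0\le s\le\ell(r/2)$. Hence
$$G_\infty(x,y)\gtrsim V(x\wedge\ell(r/2))V'(r)\approx V(x\wedge r)V'(r).$$
Finally, by \eqref{decr},
$G_\infty(x,y)\gtrsim\int_0^xV'(r+s)^2ds\ge\int_r^{r\vee x}V'(s)^2ds$.
\end{proof}

The following estimate was conjectured for isotropic L\'evy processes in
\cite[Section 1]{BGR1}. We obtain it for the unimodal ones.

\begin{cor}\label{ball}
Consider an isotropic unimodal L\'evy process in $\R^d$ with unbounded
characteristic exponent, and let $V$ be the renewal function of its first
coordinate. Then
$$E^x\tau_{B(0,r)}\approx_d V(r)V(r-|x|),\qquad|x|<r<\infty.$$
\end{cor}
\begin{proof}
By \cite[Theorem 4.1]{BGR1}, the ratio of the two sides lies between $c(d)/H_r$ and
$2$, provided that condition ({\bf H}) holds:
$$V(z)-V(y)\le H_rV'(u)(z-y),\qquad0<u\le y\le z\le5u\le5r.$$
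The first coordinate is unimodal and not compound Poisson. So \eqref{decr} gives
({\bf H}) with an absolute constant $H_r$.
\end{proof}

\section{Green function and Poisson kernel of the interval}

We are ready for the main results.

\begin{thm}\label{Green}
Let $D$ be a bounded open interval or an open half-line, and put
$\delta_x=\operatorname{dist}(x,D^c)$. For distinct $x,y\in D$ and $r=|x-y|$,
$$G_D(x,y)\approx V(\delta_x\wedge r)\,V(\delta_y\wedge r)\,\frac{V'(r)}{V(r)}
+\int_r^{r\vee(\delta_x\wedge\delta_y)}V'(s)^2\,ds.$$
\end{thm}
\begin{proof}
For a half-line this is Theorem \ref{half}. Let $D=(0,R)$. By symmetry we may
assume that $x<y$ and $x\le b$, where $b=R-y$. Then $\delta_x=x\le\delta_y$ and
$\delta_y\wedge r=b\wedge r$. If $b<r$, then $x<r$ and the integral vanishes. So by
Theorem \ref{half} the assertion is equivalent to
\begin{equation}\label{factor}
G_R(x,y)\approx\frac{V(b\wedge r)}{V(r)}\,G_\infty(x,y).
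\end{equation}
The upper bound is trivial for $b\ge r$. For $b<r$ we have $R<2y$, and we apply
Proposition \ref{endpoint}B with $r/2$ in place of $r$.

If $R\ge2y$, the lower bound follows from Proposition \ref{key}. If $R<2y$,
Propositions \ref{endpoint}A and \ref{key} give
$G_R(x,y)\gtrsim G_\infty(x,y)V(b)/V(y)$. Since $y=x+r\le2(b\vee r)$,
$$\frac{V(b)}{V(y)}\ge\frac{V(b)}{2V(b\vee r)}=\frac{V(b\wedge r)}{2V(r)},$$
and \eqref{factor} follows.
\end{proof}

By symmetry, it suffices to describe the exit distribution on $(-\infty,0]$. For
$0<x<R\le\infty$ and $z>0$ define
$$Q_R(x,z)=\int_0^x\!\!\int_0^R\nu(z+x-s+t)V'(t)V'(s)\,dt\,ds.$$
By \eqref{IW} and \eqref{Spitzer}, $P_\infty(x,-z)=Q_\infty(x,z)$.

\begin{thm}\label{Poisson}
For $0<x<R<\infty$ and $z>0$,
$$P_R(x,-z)\approx\frac{V(R-x)}{V(R)}\,Q_R(x,z),\qquad
P^x(X_{\tau_R}=0)\approx\frac{V(R-x)}{V(R)}\,\sigma V'(x).$$
\end{thm}
\begin{proof}
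We first estimate the density.

{\em Case 1:} $x\le R/2$.

Put $J=\int_0^{R/2}G_\infty(x,w)\nu(z+w)dw$. By Proposition \ref{key},
$G_R(x,w)\approx G_\infty(x,w)$ for $w\le R/2$, $w\ne x$. Hence, by \eqref{IW} and
\eqref{Spitzer},
\begin{align*}
J\lesssim P_R(x,-z)&\le\int_0^RG_\infty(x,w)\nu(z+w)\,dw\\
&\le Q_R(x,z)\le J+\nu(z+R/2)V(x)V(R).
\end{align*}
By Lemma \ref{reflection} and symmetry,
$\int_0^{R/2}G_R(x,w)dw\ge\frac12E^x\tau_R\approx V(x)V(R)$. Therefore
$\nu(z+R/2)V(x)V(R)\lesssim J$, and all the terms above are comparable.

{\em Case 2:} $x>R/2$.

Apply both parts of Proposition \ref{endpoint} with $y=r=x$ and $g$ supported in
$(-\infty,0)$. By continuity of the densities and Case 1,
$$P_R(x,-z)\approx\frac{V(R-x)}{V(R)}P_{2x}(x,-z)
\approx\frac{V(R-x)}{V(R)}Q_{2x}(x,z).$$
Monotonicity of $\nu$ and the inequality $V(2R)-V(R)\le V(R)$ give
$Q_R\le Q_{2x}\le Q_{2R}\le2Q_R$, which completes this case.

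It remains to treat the atom. The ladder-height process has drift $\sigma$
\cite[Section 2.2]{BGR1}, so $P^x(X_{\tau_\infty}=0)=\sigma V'(x)$ by
\cite[Theorems III.4, III.5 and VI.19]{Bertoin}. By the strong Markov property,
$$P^x(X_{\tau_R}=0)=\sigma\big(V'(x)-E^x[V'(X_{\tau_R});\,X_{\tau_R}\ge R]\big)
=\sigma\lim_{\eps\to0^+}\frac{G_R(\eps,x)}{V(\eps)}.$$
The second equality follows from \eqref{Hunt} and \eqref{formula}, with dominated
convergence justified by \eqref{up}. By Theorem \ref{Green} the limit is comparable
with $V'(x)V(x\wedge(R-x))/V(x)\approx V'(x)V(R-x)/V(R)$.
\end{proof}

\section{Derivative of the renewal function}

As $V\approx h^{-1/2}$, the estimates of Section 5 become explicit once we know the
order of
$$q(r)=\frac{rV'(r)}{V(r)}.$$
Theorem \ref{Green} gives $G_{(-2r,2r)}(0,r)\approx V(r)V'(r)$. On the other hand,
by \cite[Theorem 1.3]{GK},
$\nu(r)h(r)^{-2}\lesssim G_{(-2r,2r)}(0,r)\lesssim r^{-1}K(r)h(r)^{-2}$. Using also
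\eqref{low} with $x\to0$, we obtain
\begin{equation}\label{q}
j(r)+e^{-c/\theta(r)}\lesssim q(r)\lesssim\theta(r),\qquad r>0.
\end{equation}
So only the scales at which $\theta$ is small need further study.

\begin{lem}\label{recursion}
There is an absolute constant $b\in(0,1)$ such that for $r>0$ and
$\eta=b\sqrt{\theta(r)}$,
\begin{align}
q(4r)&\lesssim j(r)+\theta(r)q(r),\label{rec}\\
V'(\eta r)&\gtrsim\theta(r)V(r)/r.\label{eta}
\end{align}
\end{lem}
\begin{proof}
Let $D=(-8r,8r)$ and $\tau=\tau_{(-r,r)}$. Then
$$V(4r)V'(4r)\approx G_D(0,4r)=E^0G_D(X_\tau,4r).$$
By Theorem \ref{Green} and \eqref{decr}, $G_D(w,4r)\lesssim V(r)V'(r)$ for
$|w|\le2r$. By Lemma \ref{overshoot}, $P^0(|X_\tau|\le2r)\lesssim\theta(r)$. For
$|w|>2r$ the density of $X_\tau$ is at most $\nu(r)E^0\tau$, and
$\int G_D(w,4r)dw\lesssim V(r)^2$. Hence
$$V(4r)V'(4r)\lesssim\theta(r)V(r)V'(r)+\nu(r)V(r)^4,$$
which is \eqref{rec}.

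If $V(\eta r)\le V(r)/2$, then $V(r)/2\le\int_{\eta r}^rV'(s)ds\lesssim rV'(\eta r)$,
and \eqref{eta} follows. Otherwise $h(\eta r)\le c_1h(r)$, with $c_1\ge1$ independent
of $b$, and
$$K(r)\le\eta^2K(\eta r)+r\nu(\eta r)\le c_1b^2K(r)+r\nu(\eta r).$$
Take $b^2=1/(2c_1)$. Then $\nu(\eta r)\ge K(r)/(2r)$, and \eqref{q} yields
$V'(\eta r)\gtrsim\nu(\eta r)V(\eta r)^3\gtrsim\theta(r)V(r)/r$.
\end{proof}

\begin{thm}\label{doubling}
Let $0<R_0\le\infty$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] There is $B\ge1$ such that $V'(r)\le BV'(2r)$ for $0<r<R_0$.
\item[(ii)] There is $A\ge1$ such that, whenever $0<r<R_0$ and $\theta(r)<1/A$,
$$j(r)\ge\theta(r)^A\qquad\text{and}\qquad\nu(r)\le A\nu(2r).$$
\end{itemize}
If (ii) holds, then
\begin{equation}\label{explicit}
V'(r)\approx_A\frac{j(r)+\theta(r)^A}{r\sqrt{h(r)}},\qquad0<r<R_0.
\end{equation}
\end{thm}
\begin{proof}
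Assume (i). Condition (ii) weakens as $A$ grows, and on a compact subset of
$(0,\infty)$ it is void for large $A$. So we may suppose that $4r<R_0$ and that
$\theta(r)$ is smaller than a constant depending on $B$. By (i),
$q(r)\le Bq(2r)\le B^2q(4r)\le B^3q(8r)$. Thus the last term in \eqref{rec} can be
absorbed, both at $r$ and at $2r$. We get $q(r)\lesssim_Bj(r)$ and
$q(2r)\lesssim_Bj(2r)$. By \eqref{q},
$$j(r)\lesssim q(r)\le Bq(2r)\lesssim_Bj(2r),$$
so $\nu(r)\lesssim_B\nu(2r)$. Let $\beta=\log_2B$. Iterating (i) and using
\eqref{decr}, we have $V'(\eta r)\lesssim_B\eta^{-\beta}V'(r)$. Now \eqref{eta}
gives $j(r)\gtrsim_Bq(r)\gtrsim_B\theta(r)^{1+\beta/2}$. This proves (ii) for large
$A$.

Assume (ii), and let $n=\lceil A\rceil$. Choose $\eps=\eps(A)>0$ such that
$\theta(r)<\eps$ implies $\theta<1/A$ on $[4^{-n}r,r]$. If $\theta(r)\ge\eps$, then
$q(r)\approx_A1\approx_Aj(r)+\theta(r)^A$ by \eqref{q}. If $\theta(r)<\eps$, then
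$j(4^{-k}r)\lesssim_Aj(r)$ and $\theta(4^{-k}r)\lesssim_A\theta(r)$ for $k\le n$.
Applying \eqref{rec} $n$ times and using $q\lesssim1$, we obtain
$$q(r)\lesssim_Aj(r)+\theta(r)^n\le j(r)+\theta(r)^A\le2j(r)\lesssim q(r).$$
This proves \eqref{explicit}. Next, $j(r)\lesssim_Aj(2r)$ if $\theta(r)<1/A$, and
$j(r)\lesssim_A\theta(2r)^A$ otherwise. Hence \eqref{explicit} gives
\begin{equation}\label{dbl}
V'(r)\lesssim_AV'(2r),\qquad0<2r<R_0.
\end{equation}
If $R_0<\infty$, the remaining range in (i) is covered by continuity and positivity
of $V'$.
\end{proof}

For regular $\nu$ the Poisson kernel takes a product form.

\begin{cor}\label{product}
Suppose that $K(r)\le Ar\nu(r)$ for all $r>0$. Then for $0<x<R<\infty$ and $z>0$,
$$P_R(x,-z)\approx_A\frac{V(x)V(R-x)}{V(z)V(R+z)}\,\frac{\nu(x+z)}{h(x+z)}.$$
\end{cor}
\begin{proof}
In this proof the constants depend on $A$. We have $\nu(r)\approx K(r)/r$, and
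$V'\approx\nu V^3$ by \eqref{q}. So $\nu$ and $V'$ are doubling. Write
\begin{equation}\label{mu}
Q_R(x,z)=\int_0^xV'(x-s)\mu(z+s)\,ds,\qquad\mu(u)=\int_0^R\nu(u+t)V'(t)\,dt.
\end{equation}
By \eqref{decr},
$\int_u^\infty\nu V'\lesssim V'(u)\int_u^\infty V'V^{-3}\approx\nu(u)V(u)$. Hence
$\mu(u)\approx\nu(u)V(u\wedge R)$. For $z\ge x$ this gives
$$Q_R(x,z)\approx V(x)\nu(z)V(z\wedge R)\approx V(x)\nu(z)\frac{V(z)V(R)}{V(R+z)}.$$
For $z<x$ we use $\mu\approx V'/V^2$ on $(0,2R)$ and split the integral at $x/2$:
$$Q_R(x,z)\approx V'(x)\Big(\frac1{V(z)}-\frac1{V(z+x/2)}\Big)
+\frac{V'(x)}{V(z+x/2)}\approx\frac{\nu(x)V(x)^3}{V(z)}.$$
In both cases Theorem \ref{Poisson} gives the claim.
\end{proof}

\begin{rem}\label{geom}
For the geometric stable process we have
$\nu(r)\approx_\alpha r^{-1}(1+r^\alpha)^{-1}$ if $\alpha<2$, and
$\nu(r)=r^{-1}e^{-r}$ if $\alpha=2$ (see \cite{GR1}). Thus
$h(r)\approx_\alpha\log(1+r^{-\alpha})$ and $\theta(r)\approx_\alpha1/\log(2+1/r)$.
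Also $j\approx_\alpha\theta$ on $(0,1)$, so $q\approx_\alpha\theta$ on $(0,\infty)$
by \eqref{q}. With these functions Theorems \ref{Green} and \ref{Poisson} recover
the Green function and Poisson kernel estimates of \cite{GR1}.
\end{rem}

\section{Harnack inequality and boundary Harnack principle}

The Harnack inequality requires more than doubling of $V'$, because it also feels
the irregularities of $\nu$ far away from the interval. The necessity part below
builds on the mechanism of the counterexamples in \cite[Example 5.5]{GK} and
\cite{MM}: when $\theta(r)$ is small, the process rarely moves by a distance of
order $r$ before it makes a much longer jump.

\begin{thm}\label{Harnack}
Let $0<R_0\le\infty$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] There is $C$ such that for all $R<R_0$ and all $f\ge0$ regular harmonic
in $(0,R)$,
$$f(x)\le Cf(y),\qquad x,y\in[R/4,3R/4].$$
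\item[(b)] There is $C$ such that for all $R<R_0$ and all $f\ge0$ regular harmonic
in $(0,R)$ and vanishing on $(-\infty,0]$,
$$\frac{f(x)}{V(x)}\le C\,\frac{f(y)}{V(y)},\qquad x,y\in(0,3R/4].$$
\item[(c)] There is $A\ge1$ such that, whenever $0<r<R_0$ and $\theta(r)<1/A$,
$$j(r)\ge\theta(r)^A\qquad\text{and}\qquad\nu(z)\le A\nu(z+r)\quad\text{for all }z\ge r.$$
\end{itemize}
If (c) holds, the constants in (a) and (b) depend only on $A$.
\end{thm}
\begin{proof}
(b)$\Rightarrow$(a). Split the exterior values of $f$ into those on $[R,\infty)$
and those on $(-\infty,0]$. Apply (b) to the first part, and to the reflection of
the second.

(a)$\Rightarrow$(c). The function $V'$ is regular harmonic in $(r/2,5r/2)$, so
$V'(r)\le CV'(2r)$ for $2r<R_0$. Since $V'$ is continuous and positive, condition
(i) of Theorem \ref{doubling} holds. Hence (ii) holds with some constant $A_0$. It
remains to prove the second inequality in (c). As before, we may assume that
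$8r<R_0$ and that $\theta(r)$ is small.

By (a) and continuity of the Poisson kernel, $P_{8r}(2r,-z)\le CP_{8r}(4r,-z)$ for
$z>0$. By \eqref{IW},
\begin{align*}
P_{8r}(2r,-z)&\ge\nu(z+2r)\int_0^{2r}G_{4r}(2r,w)\,dw\approx\nu(z+2r)V(r)^2,\\
P_{8r}(4r,-z)&\le\nu(z+3r)E^{4r}\tau_{8r}+\nu(z)\int_0^{3r}G_{8r}(4r,w)\,dw.
\end{align*}
By the strong Markov property at $\tau_{(3r,5r)}$, the last integral is at most
$\pi(r,3r)\sup_wE^w\tau_{8r}\lesssim\theta(r)V(r)^2$. Thus the numbers
$a_n=\nu(nr)$ satisfy
\begin{equation}\label{an}
a_n\le C'\big(a_{n+1}+\theta(r)a_{n-2}\big),\qquad n\ge3,
\end{equation}
where $C'$ depends only on $C$.

Put $N=A_0\vee2C'$. Let $\theta(r)$ be so small that
$\theta(r)\vee\theta(2r)<1/A_0$ and $C'N^2\theta(r)\le1/2$. We claim that
$a_n\le Na_{n+1}$ for all $n\ge1$. For $n=1,2$ this follows from (ii) and
monotonicity of $\nu$. If it holds for $n-2$ and $n-1$, then $a_{n-2}\le N^2a_n$,
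and \eqref{an} gives $a_n\le2C'a_{n+1}$. This proves the claim. For
$nr\le z<(n+1)r$ we conclude that $\nu(z)\le a_n\le N^2a_{n+2}\le N^2\nu(z+r)$.

(c)$\Rightarrow$(b). After a reflection, it is enough to show that the measures
$P^x(X_{\tau_R}\in\cdot\,)/V(R-x)$, $R/4\le x<R$, are mutually comparable on
$(-\infty,0]$. Since (c) implies (ii), \eqref{dbl} and \eqref{decr} give
$V'\approx_AV'(R)$ on $[R/8,R]$. By Theorem \ref{Poisson} this takes care of the
atoms, and it remains to estimate $Q_R(x,z)$ independently of $x$.

Write $Q_R(x,z)=I_1+I_2$, where $I_1$ and $I_2$ are the parts of the first integral
in \eqref{mu} over $(0,x/2)$ and $(x/2,x)$. As $\mu$ is non-increasing,
$$I_1\approx_AV'(R)\int_0^R\mu(z+s)\,ds,\qquad
V(R)\mu(z+R)\lesssim I_2\le V(R)\mu(z+R/8).$$
If $\theta(R/8)\ge1/A$, then $V(R)\lesssim_ARV'(R)$ by \eqref{q}, so
$I_2\lesssim_AI_1$. Otherwise (c) with $r=R/8$ gives $\mu(z+R/8)\le A^7\mu(z+R)$.
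In both cases
$$Q_R(x,z)\approx_AV'(R)\int_0^R\mu(z+s)\,ds+V(R)\mu(z+R),$$
and the right side does not depend on $x$.
\end{proof}

\begin{rem}
By Remark \ref{geom}, all geometric stable processes satisfy (c) with $R_0=\infty$.
For $\alpha=2$ and functions vanishing on the whole of $(-\infty,0]$, this removes
the exponential factors from the boundary Harnack principle of \cite{GR1}.

Now take $\sigma=0$ and $\nu(z)=|z|^{-1}\ind_{\{|z|<1\}}$. Then $h$, $\theta$ and,
by \eqref{q}, also $q$ have the same order as for $\alpha=2$. By Theorem
\ref{Green} the two processes have uniformly comparable Green functions on all
intervals. However, (c) fails at $z=1-r/2$ for all small $r$. So the Harnack
inequality cannot be read off from the order of the Green functions of intervals.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Bertoin} J. Bertoin, {\it L\'evy Processes}, Cambridge Univ. Press, 1996.
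\bibitem{BG} R. M. Blumenthal, R. K. Getoor, {\it Markov Processes and Potential
Theory}, Academic Press, 1968.
\bibitem{BGR1} K. Bogdan, T. Grzywny, M. Ryznar, Barriers, exit time and survival
probability for unimodal L\'evy processes, {\it Probab. Theory Related Fields} 162
(2015); arXiv:1307.0270.
\bibitem{BGR2} K. Bogdan, T. Grzywny, M. Ryznar, Dirichlet heat kernel for unimodal
L\'evy processes, {\it Stochastic Process. Appl.} 124 (2014).
\bibitem{G} T. Grzywny, On Harnack inequality and H\"older regularity for isotropic
unimodal L\'evy processes, {\it Potential Anal.} 41 (2014); arXiv:1301.2441.
\bibitem{GK} T. Grzywny, M. Kwa\'snicki, Potential kernels, probabilities of hitting
a ball, harmonic functions and the boundary Harnack inequality for unimodal L\'evy
processes, {\it Stochastic Process. Appl.} 128 (2018); arXiv:1611.10304.
\bibitem{GR1} T. Grzywny, M. Ryznar, Potential theory of one-dimensional geometric
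stable processes, {\it Colloq. Math.} 129 (2012); arXiv:1107.0745.
\bibitem{GR2} T. Grzywny, M. Ryznar, Hitting times of points and intervals for
symmetric L\'evy processes, {\it Potential Anal.} 46 (2017); arXiv:1501.04639.
\bibitem{IW} N. Ikeda, S. Watanabe, On some relations between the harmonic measure
and the L\'evy measure for a certain class of Markov processes, {\it J. Math. Kyoto
Univ.} 2 (1962).
\bibitem{KM1} P. Kim, A. Mimica, Harnack inequalities for subordinate Brownian
motions, {\it Electron. J. Probab.} 17 (2012); arXiv:1202.0706.
\bibitem{KM2} P. Kim, A. Mimica, Green function estimates for subordinate Brownian
motions: stable and beyond, {\it Trans. Amer. Math. Soc.} 366 (2014);
arXiv:1208.5112.
\bibitem{KSV} P. Kim, R. Song, Z. Vondra\v cek, Two-sided Green function estimates
for killed subordinate Brownian motions, {\it Proc. London Math. Soc.} 104 (2012);
arXiv:1007.5455.
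\bibitem{KR} T. Kulczycki, M. Ryznar, Gradient estimates of harmonic functions and
transition densities for L\'evy processes, {\it Trans. Amer. Math. Soc.} 368 (2016);
arXiv:1307.7158.
\bibitem{M} J. Malmquist, Towards a characterization of elliptic Harnack inequality
for jump processes, arXiv:2511.08956.
\bibitem{MM} J. Malmquist, M. Murugan, Counterexamples to elliptic Harnack
inequality for isotropic unimodal L\'evy processes, arXiv:2209.09778.
\bibitem{S} M. L. Silverstein, Classification of coharmonic and coinvariant
functions for a L\'evy process, {\it Ann. Probab.} 8 (1980).
\bibitem{W} T. Watanabe, The isoperimetric inequality for isotropic unimodal L\'evy
processes, {\it Z. Wahrsch. Verw. Gebiete} 63 (1983).
\end{thebibliography}

\end{document}
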